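# Order invariance by pruning: a short proof of the lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elberfeld, Frickenschmidt and Grohe proved that, on structures with definable ordered tree decompositions of bounded adhesion, order-invariant MSO equals CMSO and order-invariant FO is contained in MSO. They deduced the same for graphs of bounded treewidth and for $K_{3,\ell}$-minor-free graphs. We give a short proof of all these results. The defining sentence guesses which redundant subtrees to delete, and what remains has a definable linear order. The argument needs one elementary pumping lemma and no order-invariant types. Applied to a depth-first search forest, it gives both conclusions on every class that excludes a topological minor. This settles the case of excluded minors, which those authors left open.

## 1. Introduction

### Definitions

Structures are finite, over a finite relational vocabulary $\tau$. We write $A[U]$ for the substructure of $A$ induced by $U$. Two distinct elements are *adjacent*, or *neighbours*, if they occur together in a tuple of some relation. This defines the *Gaifman graph*.

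FO and MSO are first-order and monadic second-order logic. CMSO extends MSO by the atoms "$p$ divides $|X|$", one for each $p\ge1$. A sentence $\varphi$ over $\tau\cup\{<\}$ is *order-invariant* if, for every $\tau$-structure $A$, its truth in $(A,<)$ does not depend on the linear order $<$. We then write $A\models\varphi$ when it is true. The resulting logics are <-inv-FO and <-inv-MSO.

An *ordered tree decomposition* of $A$ is a rooted tree $T$ with a linearly ordered *bag* $(\beta(t),\le_t)$, $\beta(t)\subseteq A$, at each node $t$. Every tuple of a relation must lie in some bag, and the nodes whose bags contain a given element must form a nonempty connected subtree. The *adhesion* is the maximum of $|\beta(t)\cap\beta(t')|$ over the edges $tt'$ of $T$. The decomposition is encoded by adding to $A$ the nodes of $T$, predicates for the two sorts, the child relation, and the relations $x\in\beta(t)$ and $x\le_t y$.

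Let $\mathcal L$ be MSO or CMSO. An *$\mathcal L$-transduction* guesses a fixed number of subsets of its input, subject to an $\mathcal L$-condition. It then defines an output structure by $\mathcal L$-formulas inside a fixed number of copies of the input. A class $\mathcal C$ *admits $\mathcal L$-definable ordered tree decompositions of bounded adhesion* if there are a number $k$ and an $\mathcal L$-transduction with the following property: on each $A\in\mathcal C$ it has an output, and each output encodes, up to isomorphism, an ordered tree decomposition of $A$ of adhesion at most $k$. Bags may be arbitrarily large.

### Results

The first theorem is the lifting theorem of Elberfeld, Frickenschmidt and Grohe [9, Theorems 3.1 and 3.2].

**Theorem 1.** *Let $\mathcal C$ be a class of $\tau$-structures.*

1. *If $\mathcal C$ admits CMSO-definable ordered tree decompositions of bounded adhesion, then <-inv-MSO = CMSO on $\mathcal C$.*
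2. *If $\mathcal C$ admits MSO-definable ordered tree decompositions of bounded adhesion, then <-inv-FO ⊆ MSO on $\mathcal C$.*

**Theorem 2.** *Let $h\ge2$, and let $\mathcal C$ be a class of $\tau$-structures whose Gaifman graphs contain no subdivision of $K_h$. Then <-inv-MSO = CMSO and <-inv-FO ⊆ MSO on $\mathcal C$.*

Graphs of treewidth at most $w$ contain no subdivision of $K_{w+2}$. Graphs with no $K_{3,\ell}$ minor contain no subdivision of $K_{\ell+3}$, and for $\ell=3$ these include the planar graphs. So Theorem 2 contains all four applications in [9, Theorems 5.6, 5.7, 5.10, 5.11].

### Previous work

Courcelle [5] proved <-inv-MSO = CMSO on forests, and Barceló and Libkin [1] gave another proof for trees. Ganzow and Rubin [11] showed that the equality fails on arbitrary structures. Benedikt and Segoufin [2] proved <-inv-FO = FO on trees and <-inv-FO ⊆ MSO for bounded degree. Eickmeyer, Elberfeld and Harwath [8] treated bounded tree-depth.

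For bounded treewidth there is a second proof, which reduces to trees [2] using the definable bounded-width decompositions of Bojańczyk and Pilipczuk [4]. Siebertz [16] has recently extended such decompositions to bounded cliquewidth. These are substantial theorems, and they cover neither planar graphs nor Theorem 1.

To our knowledge, [9] contains the only previous proof of Theorem 1 and of the planar case; see also the summary of first-order results in [12, Table 1]. The extension to all classes with an excluded minor is left open in [9, Section 6].

### What is new

We give a new proof of Theorem 1, and the extension of its applications stated in Theorem 2.

The proof of Theorem 1 in [9] normalises the decomposition and introduces an equivalence of types under compatible orders. It then proves four composition lemmas to propagate sets of types up the tree, invoking the known collapse results on coloured sets. We replace all of this by one pumping lemma (Section 2) and one pruning argument (Section 3).

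The applications in [9] also use a transduction for clique-separator decompositions, the definability of the decomposition into 3-connected components, the orderability theorem of [3], and the elimination of edge-set quantifiers [6]. We use none of these.

Our proofs rely only on the following standard facts.

* **Games** [13]. For FO and MSO over a fixed finite vocabulary, there are finitely many sentences of quantifier rank at most $q$, up to equivalence. Two structures agree on them if and only if Duplicator wins the corresponding $q$-round Ehrenfeucht–Fraïssé game. She wins the FO game on any two linear orders with at least $2^q$ elements each.
* **Backwards translation** [7], for Theorem 1 only. For an $\mathcal L$-transduction and an $\mathcal L$-sentence $\chi$, the property "some output satisfies $\chi$" is $\mathcal L$-definable in the input.
* **Mader's theorem** [14], for Theorem 2 only. For every $h$ there is a $d$ such that every nonempty graph with no subdivision of $K_h$ has a vertex of degree at most $d$.

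Several ideas have precedents. Pumping ordered sums of equivalent structures appears in [8], and is closely related to Courcelle's proof that order-invariant properties are recognisable [5]. Deleting equivalent subtrees from the leaves upwards is a familiar kernelisation method; see Gajarský and Hliněný [10]. Ordering siblings in a depth-first search forest by their neighbourhoods comes from Blumensath and Courcelle [3]. Our main observation is that a single sentence can guess and verify a whole pruning, at any depth, because every pruned subtree has a definable order.

The inclusion CMSO ⊆ <-inv-MSO holds on all structures. To test whether $p$ divides $|X|$, label the elements of $X$ cyclically by $1,\dots,p$ along $<$, and check that $X$ is empty or the last label is $p$. It remains to eliminate the order.

## 2. Pumping

Throughout Sections 2 and 3, fix an integer $k\ge1$ and an order-invariant MSO sentence $\varphi$ of quantifier rank $q$.

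An *$r$-block* is a linearly ordered $\tau$-structure with at least $r$ elements, the first $r$ of which are named by constants. A $0$-block may be empty. The *type* of a block is the set of sentences of quantifier rank at most $q$ that it satisfies. Here we use FO sentences if $\varphi$ is first-order, and MSO sentences otherwise. Let $s$ be the total number of types of $r$-blocks for $0\le r\le k$, and put

$$
(n,p)=\begin{cases}(2^q,\,1)&\text{if $\varphi$ is first-order,}\\ (s,\,s!)&\text{otherwise.}\end{cases}
$$

**Lemma 3.** *Let $S,D_1,\dots,D_m$ be disjoint subsets of a $\tau$-structure $B$, with $|S|=r\le k$. Suppose that*

* *all neighbours of elements of $D_i$ lie in $S\cup D_i$, for each $i$, and*
* *the structures $B[S\cup D_i]$ can be ordered to form $r$-blocks $X_i$ of the same type, all beginning with the same ordering of $S$.*

*If $n\le\ell\le m$ and $p$ divides $m-\ell$, then deleting $D_{\ell+1},\dots,D_m$ from $B$ does not change the truth of $\varphi$.*

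**Proof.** The product $XY$ of two $r$-blocks is their disjoint union with corresponding constants identified. Each $\tau$-relation is the union of the relations of the factors. The order lists the constants, then the rest of $X$, then the rest of $Y$. This product is associative.

The types of $X$ and $Y$ determine the type of $XY$. Indeed, Duplicator can play winning strategies for the two factors side by side. She answers an element in its own factor, and a set by the union of her answers in the two factors. These two answers agree on the constants. She wins because no tuple of a $\tau$-relation contains non-constant elements of both factors, and the order between such elements is fixed. Thus the types of $r$-blocks form a semigroup with at most $s$ elements.

Every type $x$ satisfies $x^{n+p}=x^n$. In the MSO case, two of $x,x^2,\dots,x^{s+1}$ coincide, so $x^{s+s!}=x^s$. In the FO case, Duplicator wins on the blocks $X^n$ and $X^{n+1}$ as follows. She answers a constant by itself. She answers any other element of the $i$th copy of $X$ by the same element of the $j$th copy, where $j$ is her answer to $i$ in the game on linear orders of lengths $n$ and $n+1$.

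Now let $x$ be the common type of the $X_i$. Order $B-(D_1\cup\dots\cup D_m)$ as an $r$-block $Y$ beginning with the given ordering of $S$, and let $y$ be its type. Then $X_1\cdots X_mY$ is an ordering of $B$, and $X_1\cdots X_\ell Y$ is an ordering of the structure after the deletion. Their types $x^my$ and $x^\ell y$ are equal. Since $\varphi$ is order-invariant, the lemma follows. ∎

## 3. Pruning

An *elimination forest* of $A$ is a rooted forest on the universe of $A$ in which, of any two elements adjacent in $A$, one is an ancestor of the other. We represent it by its ancestor order $\preceq$, with the roots minimal. Put

$$
D(v)=\{x: v\preceq x\},\qquad
N(v)=\{x\notin D(v): x\text{ has a neighbour in }D(v)\}.
$$

These sets always refer to the original structure $A$, even after deletions. An element of $N(v)$ is comparable with a descendant of $v$ but lies outside $D(v)$. It is therefore a proper ancestor of $v$.

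Elements are *siblings* if they have the same proper ancestors; in particular, all roots are siblings. Siblings $u,v$ are *twins* if $N(u)=N(v)$. An element $v$ is *small* if $|N(v)|\le k$. The forest is *$k$-tame* if every class of twins consists of small elements or has at most $k$ members.

**Proposition 4.** *There is a CMSO sentence $\psi$ over $\tau\cup\{\preceq\}$ such that, for every $\tau$-structure $A$ and every $k$-tame elimination forest $\preceq$ of $A$,*

$$
(A,\preceq)\models\psi\iff A\models\varphi .
$$

*If $\varphi$ is first-order, then $\psi$ is an MSO sentence.*

**Proof.** Let $M=k+s(n+p)$. We consider colourings $c:A\to\{0,\dots,M\}$, and call the elements of colour $0$ *cut*. Our first requirement is:

> **(G1)** Cut elements are small, and distinct uncut twins have different colours.

The parts of the forest and of the subtree at $v$ that remain after pruning are

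$$
R=A\setminus\bigcup_{z\text{ cut}}D(z),\qquad
R(v)=D(v)\setminus\bigcup_{z\text{ cut},\ v\prec z}D(z).
$$

Note that $R(v)$ contains $v$, even if $v$ or one of its ancestors is cut.

*Step 1: ordering what remains.* For siblings $u,u'$, the sets $N(u)$ and $N(u')$ lie in the chain of their common proper ancestors, so they can be compared lexicographically. Write $u\lhd u'$ if

* $N(u)\ne N(u')$ and the $\preceq$-least element of their symmetric difference lies in $N(u')$, or
* $N(u)=N(u')$ and $c(u)<c(u')$.

By (G1), this linearly orders the uncut members of each class of siblings. Define

$$
x<y\quad:\Longleftrightarrow\quad x\prec y,\ \text{ or there are siblings }u\lhd u'\text{ with }u\preceq x\text{ and }u'\preceq y .
$$

On the forest $R$, and on each tree $R(v)$, this is the usual preorder traversal, hence a linear order. It also linearly orders $N(v)\cup R(v)$, with the chain $N(v)$ first. So each small $v$ gives an $|N(v)|$-block

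$$
X(v)=\bigl(A[N(v)\cup R(v)],<\bigr).
$$

The only colours on which $X(v)$ depends are those of the proper descendants of $v$.

A *bundle* is a maximal set of small twins $v$ whose blocks $X(v)$ have the same type. The bundles partition the small elements. Call $c$ *good* if it satisfies (G1) and:

> **(G2)** In each bundle with a cut member, at least $n$ members are uncut, and the number of cut members is divisible by $p$.

*Step 2: a good colouring exists.* Colour the forest level by level, starting with the deepest. When we reach a level, its blocks $X(v)$, and hence its bundles, are already determined. In each of these bundles, cut $p$ members at a time for as long as at least $n+p$ are uncut. This ensures (G2).

A class of small twins consists of at most $s$ bundles, so it now has at most $s(n+p)$ uncut members. Any other class of twins has at most $k$ members, by tameness. We can therefore give the uncut members of each class distinct colours from $\{1,\dots,M\}$. This ensures (G1).

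*Step 3: for every good colouring, $A\models\varphi$ if and only if $A[R]\models\varphi$.* Treat the bundles that have a cut member one at a time, deepest first. To treat a bundle, delete what is left of $D(z)$ for each of its cut members $z$. This process turns $A$ into $A[R]$.

Let $B$ be the structure just before a bundle $Q$ is treated, and let $S$ be the common value of $N(v)$ for $v\in Q$. All deeper bundles with a cut member have been treated, and no shallower bundle has. Treating another bundle of the same depth affects neither $S$ nor the sets $D(v)$ with $v\in Q$. Hence $B$ contains $S$, and what is left of $D(v)$ is exactly $R(v)$ for each $v\in Q$.

The sets $R(v)$, $v\in Q$, are disjoint, and all neighbours in $B$ of elements of $R(v)$ lie in $S\cup R(v)$. The blocks $X(v)$ have the same type, and all begin with $S$ ordered by $\prec$. List the uncut members of $Q$ first. By (G2) and Lemma 3, treating $Q$ does not change the truth of $\varphi$.

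*Step 4: the sentence.* Let $\psi$ say:

> There is a good colouring such that $(A[R],<)\models\varphi$.

By Steps 2 and 3, this holds exactly when $A\models\varphi$.

To write it as a formula, quantify over the $M+1$ colour classes. The relations $x\in N(v)$, $x\in R$, $x\in R(v)$ and $x<y$, and condition (G1), are first-order in these sets and $\tau\cup\{\preceq\}$. We express $(A[R],<)\models\varphi$ by relativising $\varphi$ to $R$ and substituting the definition of $<$.

Each of the $s$ types is described by a single sentence. To say that $X(v)$ has a given type of $r$-blocks, we say that $N(v)$ consists of elements $x_1\prec\dots\prec x_r$, use these for the constants, and relativise that sentence to $N(v)\cup R(v)$ in the same way. So "$u$ and $v$ lie in the same bundle" is MSO-definable, and (G2) is CMSO-definable.

The only counting atom is divisibility by $p$ in (G2). If $\varphi$ is first-order, then $p=1$ and this atom can be omitted. ∎

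## 4. Proof of Theorem 1

Consider an ordered tree decomposition of $A$ of adhesion at most $k$, where $k\ge1$. Let $\operatorname{top}(x)$ be the node nearest the root whose bag contains $x$. Put $x\preceq y$ if

* $\operatorname{top}(x)$ is a proper ancestor of $\operatorname{top}(y)$, or
* $\operatorname{top}(x)=\operatorname{top}(y)=t$ and $x\le_t y$.

In other words, each node $t$ is replaced by the possibly empty chain $C_t=\{x:\operatorname{top}(x)=t\}$. This gives a forest order, which is MSO-definable in the encoding of the decomposition. Adjacent elements share a bag, so their top nodes are ancestors of one node and are comparable. Thus $\preceq$ is an elimination forest.

We check that it is $k$-tame. Let $v\in C_t$. If $v$ is not the first element of $C_t$, it is the only child of its predecessor in $C_t$, so its class of twins is $\{v\}$.

If $v$ is the first element, then $D(v)$ consists of the elements whose top node lies in the subtree $T_t$ rooted at $t$. These elements occur only in bags of $T_t$. Each $x\in N(v)$ shares a bag with one of them, and also occurs at the node $\operatorname{top}(x)\notin T_t$. By connectedness, $x$ lies in the bags of both $t$ and its parent. Hence $|N(v)|\le k$.

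Now let $\varphi$ be order-invariant, let $k$ bound the adhesion of the decompositions defined on $\mathcal C$, and take $\psi$ from Proposition 4. Relativise $\psi$ to the elements of $A$ and substitute the definition of $\preceq$. For every $A\in\mathcal C$ and every output of the transduction on $A$, the resulting sentence holds in that output if and only if $A\models\varphi$. An output exists, so backwards translation gives a CMSO sentence equivalent to $\varphi$ on $\mathcal C$. If $\varphi$ is first-order and the transduction is in MSO, it gives an MSO sentence. ∎

## 5. Proof of Theorem 2

Let $G$ be the Gaifman graph of $A\in\mathcal C$. Build a depth-first search forest of $G$ as follows. In each component choose a root $v$ and remove it. In each of the components into which that component splits, choose a neighbour of $v$ as a child of $v$, and continue recursively.

Every forest edge is an edge of $G$, and every set $D(v)$ is connected in $G$. Two adjacent vertices stay in the same component until one of them is chosen, and that one becomes an ancestor of the other. So this is an elimination forest.

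**Lemma 5.** *This forest is $h^2$-tame.*

**Proof.** Otherwise there are more than $h^2$ twins whose common set $N(v)$ has more than $h^2$ elements. Choose $h$ of these elements, and assign to each pair $x,y$ of them its own twin $v$. Both $x$ and $y$ have a neighbour in the connected set $D(v)$, so they are joined by a path with interior in $D(v)$. The sets $D(v)$ are disjoint, so these paths form a subdivision of $K_h$, a contradiction. ∎

It remains to define the forest using sets of vertices. This follows from [6], but we give a direct argument. The next lemma is a form of the known fact that these graphs have bounded star chromatic number (see [15]).

**Lemma 6.** *$G$ has a vertex colouring $\gamma$, with a number of colours depending only on $h$, such that every edge can be written as $wx$ with $x$ the only neighbour of $w$ of colour $\gamma(x)$.*

**Proof.** Take $d$ from Mader's theorem. Any graph with no subdivision of $K_h$ can be enumerated so that each vertex has at most $d$ earlier neighbours. In particular, it is properly $(d+1)$-colourable.

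Enumerate $G$ in this way, and list the earlier neighbours of $w$ as $f_1(w),f_2(w),\dots$. This defines partial functions $f_1,\dots,f_d$. Greedily choose a colouring $g$ with $d^2+d+1$ colours in which each $w$ differs in colour from all $f_i(w)$ and all $f_i(f_j(w))$.

For each colour $a$ and all $i\ne j$, let $H_{a,i,j}$ be the graph on $V(G)$ whose edges are the pairs $f_i(w)f_j(w)$ with $g(w)=a$. Choose one such witness $w$ for each edge. Distinct edges have distinct witnesses. No witness is an end of an edge of $H_{a,i,j}$, because $g$ is a proper colouring of $G$. Routing each edge through its witness would therefore turn a subdivision of $K_h$ in $H_{a,i,j}$ into one in $G$. So $H_{a,i,j}$ has no such subdivision, and has a proper $(d+1)$-colouring.

Let $\gamma$ be the product of $g$ and all these colourings. Every edge of $G$ has the form $wx$ with $x=f_i(w)$. Any other earlier neighbour $f_j(w)$ of $w$ differs from $x$ in the colouring of $H_{g(w),i,j}$. Any later neighbour $u$ of $w$ has $w=f_j(u)$ for some $j$, so $x=f_i(f_j(u))$ and $g(u)\ne g(x)$. ∎

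For each colour $a$ of $\gamma$, consider the vertices $w$ that have exactly one neighbour of colour $a$. Put $w$ into $U_a$ if this neighbour is its parent in the forest, and into $W_a$ if it is a child of $w$. By Lemma 6,

$$
x\text{ is the parent of }y\iff x,y\text{ are adjacent and }\bigl(y\in U_{\gamma(x)}\text{ or }x\in W_{\gamma(y)}\bigr).
$$

Reflexive transitive closure is MSO-definable. So there is an MSO formula $\alpha(x,y;\bar P)$, depending only on $h$ and $\tau$, that defines $\preceq$ when $\bar P$ lists the colour classes of $\gamma$ and the sets $U_a,W_a$.

Given an order-invariant $\varphi$, take $\psi$ from Proposition 4 with $k=h^2$. Being a $k$-tame elimination forest is a first-order property of $(A,\preceq)$. We can therefore form the sentence:

> There are sets $\bar P$ such that $\alpha(x,y;\bar P)$ defines a $k$-tame elimination forest $\preceq$ with $(A,\preceq)\models\psi$.

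For $A\in\mathcal C$, Lemmas 5 and 6 show that some choice of $\bar P$ defines a $k$-tame elimination forest. For every such choice, Proposition 4 says that $\psi$ holds if and only if $A\models\varphi$. The sentence is thus equivalent to $\varphi$ on $\mathcal C$. It is in CMSO, and it is in MSO if $\varphi$ is first-order. ∎
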